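\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Large deviations and critical window for parking on random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parking on a critical Galton--Watson tree with $n$ vertices has a phase transition, which Contat showed to be sharp by proving exponential bounds for the flux of exiting cars. We strengthen these bounds to a full large deviation principle with an explicit rate function. It holds in all regimes, with no moment assumption beyond the criticality of the tree. We then describe the critical window for general offspring distributions and degree-dependent arrivals. Under a third moment condition, the flux is of order $n^{1/3}$, the largest clusters are of order $n^{2/3}$, and their joint scaling limit is universal. The limiting flux has an explicit density in terms of the Airy function. For tails of index $\alpha\in(2,3)$ we obtain universal limits at scales $n^{1/\alpha}$ and $n^{1-1/\alpha}$.
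\end{abstract}

\section{Introduction}

The parking problem of Konheim and Weiss \cite{KW} was carried over from the line to random trees by Lackner and Panholzer \cite{LP}, who found a phase transition on Cayley trees. Goldschmidt and Przykucki \cite{GP} explained it probabilistically, and Curien and H\'enard \cite{CH} located it on general critical Galton--Watson trees. Contat \cite{C20} allowed the arrivals to depend on the degrees and proved that the transition is sharp: off criticality, linear deviations of the flux have probability at most $e^{-\delta n}$ for some unspecified $\delta>0$.

Finer results are known in special cases. The probability that all cars park was estimated for several combinatorial families in \cite{LP,P}. Contat and Curien \cite{CC23} described the critical window for Cayley trees with uniform arrivals, through a coupling with a frozen Erd\H{o}s--R\'enyi graph. That coupling was extended to general degrees in \cite{C23}, where it is used to recover the threshold. A single fully parked tree is also well understood, for geometric offspring weights \cite{Ch} and for bounded degrees and arrivals \cite{CC25}.

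In this work we find, for the general model of \cite{C20}, the exact exponential cost of every deviation of the flux (Theorem \ref{LDP}), and the width and scaling limit of the critical window (Theorem \ref{Window}).

\paragraph{The model and its phase transition.}
Every vertex of a finite rooted plane tree $\bt$ is a spot for one car. Cars arrive on the vertices and drive towards the root until they find a free spot. The \emph{flux} $\vphi(\bt)$ is the number of cars that find none. Neither the flux nor the final set of parked vertices depends on the order of the cars. The connected components of this set are the \emph{clusters}.

Let $\cT$ be a Galton--Watson tree with offspring distribution $\nu$, in which each vertex with $k$ children independently receives a number of cars with law $\mu_{(k)}$. The \emph{type} of a vertex is its number of children together with its number of arrivals. We write $(K,L)$ for the type of the root, and
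\[G(s,y)=\E[s^Ky^L],\qquad m=\E[L].\]
Subscripts such as $G_s,G_y$ denote partial derivatives. Throughout the paper we assume
\begin{equation}\label{H0}\tag{$H_0$}
\E[K]=1,\qquad \nu\neq\delta_1,\qquad \P(L\geq2)>0.
\end{equation}
Without the last condition the flux is zero. Let $\cT_n$ be $\cT$ conditioned to have $n$ vertices, where $n$ is always large and congruent to $1$ modulo $d=\gcd\{k:\nu_k>0\}$. When second moments are finite, put
\[\Sigma^2=\E[K(K-1)],\qquad \Theta=(1-\E[KL])^2-\Sigma^2\,\E[L(L-1)],\qquad \beta=\frac{1-\E[KL]}{\Sigma^2}.\]
For $\E[KL]\leq1$, the model is called subcritical, critical or supercritical according as $\Theta>0$, $\Theta=0$ or $\Theta<0$. By \cite[Theorem 1]{C20}, if $L$ has an exponential moment, then $\vphi(\cT_n)/n$ tends in probability to
\[c=m-1+\P(\text{the root of $\cT$ is free}),\]
and $c=0$ if and only if $\Theta\geq0$.

\paragraph{Large deviations.}
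Let $S(x)$, $Y(x)$ and $p(x)$ be the unique formal power series such that
\begin{equation}\label{sys1}
S=x\big(G(S,Y)+(1-Y)G_y(S,Y)\big),\qquad Y=xG_s(S,Y),\qquad p=S-xG_y(S,Y).
\end{equation}
We shall see that their coefficients are nonnegative and that the radius of convergence $x_*$ of $S+Y$ is at least $1$.

\begin{theorem}[Large deviation principle for the flux]\label{LDP}
Assume only \eqref{H0}. For $t\in\R$, set
\[I(t)=\sup\big\{\ln x+t\ln y\ :\ 0<x<x_*,\ y>0,\ s\geq0,\ \ xG(s,y)+(y-1)p(x)\leq sy\big\}.\]
Then, for every open set $O$ and every closed set $F$ in $\R$,
\[\liminf_{n\to\infty}\frac1n\ln\P\Big(\frac{\vphi(\cT_n)}n\in O\Big)\geq-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\ln\P\Big(\frac{\vphi(\cT_n)}n\in F\Big)\leq-\inf_FI.\]
\end{theorem}

We also obtain a formula for $c$, and necessary and sufficient conditions for the bounds of \cite[Theorem 2]{C20}.

\begin{corollary}[Optimal form of sharpness]\label{Sharp}
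Under \eqref{H0},
\[c=m-1+\sup_{0\leq y<1}\ \inf_{0\leq s\leq1}\frac{G(s,y)-sy}{1-y}\in[0,\infty],\]
and the following hold.
\begin{enumerate}
\item[(i)] $I(t)>0$ for every $t<c$.
\item[(ii)] If $G(s,y)<\infty$ for some $s>0$ and $y>1$, then $c$ is finite and is the only zero of $I$. Otherwise $\P(\vphi(\cT_n)>tn)=e^{-o(n)}$ for every $t$.
\item[(iii)] As $j\to\infty$, $\P(\vphi(\cT)\geq j)^{1/j}\to1/\rho$, where
\[\rho=\sup\{y\geq1:\ G(s,y)+(y-1)p(1)\leq sy\text{ for some }s\geq0\}.\]
In the subcritical regime, $\rho>1$ if and only if $K+L$ has an exponential moment.
\end{enumerate}
\end{corollary}

In particular, the subcritical bound of \cite[Theorem 2]{C20} for the unconditioned tree requires an exponential moment for $K$ as well as for $L$.

\paragraph{Critical window and geometry.}
We now keep $\nu$ fixed and allow the arrivals to depend on $n$. The corresponding objects are written $L_n,m_n,\beta_n,\Theta_n$. We suppose that $(K,L_n)$ converges in law to a critical type $(K,L)$ satisfying \eqref{H0}, and that one of the following conditions holds.
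\begin{itemize}
\item[$(H_3)$] The variables $(K+L_n)^3$ are uniformly integrable and $\P(K+L\geq3)>0$. We put $\alpha=3$ and $\tau=(\beta\partial_s+\partial_y)^3G(1,1)$.
\item[$(H_\alpha)$] For some $\alpha\in(2,3)$ and $A\in(0,\infty)$, we have $k^\alpha\,\P(\beta K+L_n>k)\to A$ as $\min(k,n)\to\infty$. We put $\tau=A\alpha\Gamma(3-\alpha)/(\alpha-2)$.
\end{itemize}
The condition $\P(K+L\geq3)>0$ only removes a degenerate case. Indeed, a critical law with $K+L\leq2$ has $\P(K+L=2)=\E[KL]+\frac12(\Sigma^2+\E[L(L-1)])\geq1$, and its flux is always $1$.

Let $C_*(\bt)$ be the size of the cluster of the root, or $0$ if the root is free. Let $C_1(\bt)\geq C_2(\bt)\geq\cdots$ be the sizes of the other clusters, followed by zeros.

\begin{theorem}[Universality in the critical window]\label{Window}
Assume $(H_3)$ or $(H_\alpha)$. Put $b_n=(\tau n)^{1/\alpha}$ and $a_n=(\beta+m)n/b_n$, and suppose that $n\Theta_n/(\Sigma^2b_n^2)\to-\lambda\in\R$. Then, for the supremum norm,
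\[\left(\frac{\vphi(\cT_n)}{b_n},\ \frac{C_*(\cT_n)}{a_n},\ \Big(\frac{C_i(\cT_n)}{a_n}\Big)_{i\geq1}\right)\xrightarrow[n\to\infty]{(d)}\big(\mathscr F,\mathscr C_*,(\mathscr C_i)_{i\geq1}\big).\]
The law of the limit depends only on $(\alpha,\lambda)$, and all its coordinates are almost surely positive. The Laplace transform of $\mathscr F$ is given by \eqref{lapF} below. For $\alpha=3$, the density of $\mathscr F$ on $(0,\infty)$ is
\begin{equation}\label{airy}
\sqrt{\frac6u}\;e^{2\lambda u-\lambda^3/12}\left(-\Ai'\Big(2u+\frac{\lambda^2}4\Big)-\frac\lambda2\Ai\Big(2u+\frac{\lambda^2}4\Big)\right).
\end{equation}
\end{theorem}

For a fixed critical law satisfying $(H_3)$, the limit of $\vphi(\cT_n)/(\tau n)^{1/3}$ thus has density $\sqrt{6/u}\,|\Ai'(2u)|$. In \cite{CH,C20} the critical flux is only shown to diverge and to be $o(n)$.

Poisson offspring with Poisson arrivals of mean $\frac12(1+\lambda n^{-1/3})$ gives $\tau=\beta+m=1$. This is the Cayley model of \cite{CC23} with a Poisson number of cars, so under $(H_3)$ every model has the same limit as that one. Under $(H_\alpha)$, the theorem confirms for the clusters the exponent $1-1/\alpha$ conjectured in \cite{C23}; see also the survey \cite{Sr}. It also shows that no moment of order less than $3$ suffices for the Cayley exponents. Our convergence is for fixed $\lambda$. We do not treat convergence as a process in $\lambda$, which \cite{CC23} proves for Cayley trees.

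Both theorems rest on the generating functions of Section \ref{SecGF}. The decomposition into fully parked trees used there appears in \cite{ACCH,Ch,CC23}. The passage to a positive system is the kernel method \cite{BMJ}, in the form due to Drmota, Noy and Yu \cite{DNY}. Section \ref{SecLD} proves the large deviations and Section \ref{SecW} treats the window.

\section{Generating functions for the flux}\label{SecGF}

\subsection{Clusters, blocks and a positive system}

Series with nonnegative coefficients are evaluated in $[0,\infty]$. We often use the following \emph{minimality principle}. Suppose that a vector of series is defined by $X=X_0+x\Phi(X)$, where $X_0$ and $\Phi$ have nonnegative coefficients. Then $X$ is the increasing limit of the iterates started from $0$. Hence, at nonnegative values of the variables, $X\leq X'$ for every nonnegative vector $X'$ such that $X'\geq X_0+x\Phi(X')$.

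A \emph{template} is a finite plane tree in which some non-root leaves are declared to be \emph{slots}. The other vertices are \emph{genuine} and carry car arrivals. Slots carry no cars, but they count as children. A template with $N$ genuine vertices, $J$ slots and flux $\vphi$ has weight $x^Na^Jy^\vphi$ times the product of the probabilities of the types of its genuine vertices. It is \emph{full} if all its genuine vertices are parked. It is a \emph{block} if the root is its only free genuine vertex.

Let $f(x,a,y)$ be $a$ plus the total weight of full templates, and let $q(x,a)$ be the total weight of blocks. Attach slots and full templates to a genuine root, and let $y$ mark the cars that visit this root. The result is a block if there is no such car, and is full otherwise. Therefore
\begin{equation}\label{tutte}
xG(f,y)=q+y(f-a).
\end{equation}

\begin{lemma}\label{kernel}
Define series $\hat Y,\hat S$ in $(x,a)$ by $\hat Y=xG_s(f(x,a,\hat Y),\hat Y)$ and $\hat S=f(x,a,\hat Y)$. Their coefficients are nonnegative, and
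\begin{gather}
\hat S=a+xG_y(\hat S,\hat Y),\qquad \hat Y=xG_s(\hat S,\hat Y),\label{sys2}\\
q_a=\hat Y,\qquad q_x=G(\hat S,\hat Y).\label{dq}
\end{gather}
\end{lemma}

\begin{proof}
Nonnegativity follows by iteration. Differentiate \eqref{tutte} in $y$, $a$ or $x$, and substitute $y=\hat Y$. Each time the derivative of $f$ is multiplied by $xG_s(f,y)-y$, which vanishes.
\end{proof}

Put $Z(x,y)=\E[x^{|\cT|}y^{\vphi(\cT)}]$ and $p(x)=\E[x^{|\cT|};\text{ the root is free}]$. Every tree is obtained in a unique way from a block or a full template, by filling the slots with trees whose roots are free. Thus $p=q(x,p)$ and $Z(x,y)=f(x,p,y)$, and \eqref{tutte} becomes
\begin{equation}\label{eqZ}
\Psi_x(Z(x,y),y)=0,\qquad\text{where}\quad \Psi_x(s,y)=xG(s,y)+(y-1)p(x)-sy.
\end{equation}
Set $Y=\hat Y(x,p)$ and $S=\hat S(x,p)=Z(x,Y)$. By \eqref{sys2} and \eqref{eqZ},
\begin{equation}\label{saddle}
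\Psi_x=\partial_s\Psi_x=\partial_y\Psi_x=0\quad\text{at }(S,Y).
\end{equation}
These equations rearrange into \eqref{sys1}, so $S,Y,p$ are the series of the introduction. The map $y\mapsto G_s(Z(1,y),y)$ preserves $[0,1]$. Hence $Y(1)\leq1$, $S(1)\leq1$ and $x_*\geq1$. Finally, \eqref{dq} gives
\begin{equation}\label{dp}
p'=G(S,Y)+Yp'.
\end{equation}

\subsection{The domain of convergence}

Let $\cD=\{(x,y)\in(0,\infty)^2:Z(x,y)<\infty\}$.

\begin{prop}[Domain of convergence]\label{domain}
If $(x,y)\in\cD$, then $x\leq x_*$. If $x,y>0$ and $S(x),Y(x)$ are finite, then $(x,y)\in\cD$ if and only if $\Psi_x(s,y)\leq0$ for some $s\geq0$.
\end{prop}

\begin{proof}
Let $(x,y)\in\cD$ and $0<x'<x$, so that $p'(x')<\infty$. If $Y(x')=0$, then $S(x')=Z(x',0)<\infty$. Otherwise $G(S,Y)>0$ at $x'$, and \eqref{dp} forces $Y(x')<1$ and $G(S,Y)<\infty$, whence $S(x')<\infty$. This proves the first claim.

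In the second claim, necessity follows from \eqref{eqZ}. Conversely, suppose that $\Psi_x(s,y)\leq0$. If $y\leq Y$, then $Z(x,y)\leq S$. We may therefore assume that $v=y-Y>0$.

We first check that $s>S$. By \eqref{saddle} and convexity, $\Psi_x(\cdot,Y)\geq0$. If $s<S$, then $xG_s(s,Y)\leq Y$, so minimality in \eqref{sys2} implies $\partial_y\Psi_x(s,Y)=p+xG_y(s,Y)-s>0$. Convexity in $y$ then gives $\Psi_x(s,y)>0$, a contradiction. The case $s=S$ is excluded by \eqref{saddle}, because $G(S,\cdot)$ is strictly convex. This is clear from \eqref{H0} if $S>0$. If $S=0$, then $Z(x,0)=0$, so every leaf receives at least two cars, and it holds again.

Now treat $v$ as a formal variable and write $Z(x,Y+v)=S+vW(x,v)$. Expanding \eqref{eqZ} around $(S,Y)$ with the help of \eqref{saddle}, and dividing by $v^2$, we get
\[W=x\sum_{i+j\geq2}\frac{\partial_s^i\partial_y^jG(S,Y)}{i!\,j!}\,W^iv^{i+j-2}.\]
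This equation has nonnegative coefficients. By the same expansion, the inequality $\Psi_x(s,y)\leq0$ says that the right-hand side, evaluated at $(s-S)/v$, is at most $(s-S)/v$. Minimality gives $W\leq(s-S)/v$, that is, $Z(x,y)\leq s$.
\end{proof}

\section{Large deviations for the flux}\label{SecLD}

\subsection{The large deviation principle}

Since $Z$ increases with $x$, Proposition \ref{domain} shows that
\begin{equation}\label{Idual}
I(t)=\sup_{(x,y)\in\cD}(\ln x+t\ln y).
\end{equation}
We combine this with the subadditive approach to Cram\'er's theorem \cite[Chapter 6]{DZ}. Recall that $\P(|\cT|=n)=e^{-o(n)}$ for every critical $\nu$; see \cite{J}.

Fix two types $(k,l)$ and $(0,l')$ of positive probability, with $k\geq2$. Let $\bt\oplus\bt'$ be the tree whose root has type $(k,l)$ and carries $\bt$, $\bt'$ and $k-2$ leaves of type $(0,l')$. This operation is injective, and there are constants $\kappa>0$ and $j_0\geq-1$ such that
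\begin{gather*}
|\bt\oplus\bt'|=|\bt|+|\bt'|+k-1,\qquad \vphi(\bt\oplus\bt')=(\vphi(\bt)+\vphi(\bt')+j_0)_+,\\
\P(\cT=\bt\oplus\bt')=\kappa\,\P(\cT=\bt)\,\P(\cT=\bt').
\end{gather*}

\begin{proof}[Proof of Theorem \ref{LDP}, lower bound]
It suffices to show that $\tilde I\leq I$, where
\[\tilde I(t)=-\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac1n\ln\P\big(|\cT|=n,\ |\vphi(\cT)-tn|<\delta n\big).\]
The function $\tilde I$ is nonnegative and lower semicontinuous. Gluing two trees of size $n/2+O(1)$ shows that it is midpoint convex. It is therefore convex, and is the supremum of its affine minorants.

Let $Z_{N,j}=\P(|\cT|=N,\vphi(\cT)=j)$. Apply $\bt'\mapsto\bt\oplus\bt'$ a number $r$ of times, each time with an arbitrary $\bt$ of size $N$ and flux $j$. By starting from a suitable tree of bounded size, we reach every large admissible size $n=r(N+k-1)+O(1)$. The resulting flux is $r(j+j_0)_++O(1)$. Hence
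\[(N+k-1)\,\tilde I\Big(\frac{(j+j_0)_+}{N+k-1}\Big)\leq-\ln(\kappa Z_{N,j}).\]
If $t\mapsto\ln x+t\ln y$ is a minorant of $\tilde I$, it follows that $Z_{N,j}x^Ny^j$ is bounded. Then $(x',y')\in\cD$ for all positive $x'<x$ and $y'<y$, so this function is also a minorant of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}, upper bound]
On $\cD$, equation \eqref{eqZ} gives $x\,\nu_k\mu_{(k)}(l)Z^ky^l\leq(1+y)Z$. Thus $Z$ is bounded on the intersection of $\cD$ with any compact subset of $(0,\infty)^2$. By Fatou's lemma and H\"older's inequality, the set $\{(\ln x,\ln y):(x,y)\in\cD\}$ is closed and convex. It contains $(0,0)$ but not $(r,0)$ for $r>0$. A linear form that is larger at $(r,0)$ than its supremum on this set has a positive first coefficient. Dividing by that coefficient, we find $t_0$ with $I(t_0)<r$. In particular $\inf I=0$.

Let $F$ be closed, let $0<r<\inf_FI$, and take such a $t_0$. If $F$ meets $(t_0,\infty)$, let $t$ be its smallest point there. Choose $(x,y)\in\cD$ with $\ln x+t\ln y>r$. Since $\ln x+t_0\ln y<r$, we have $y>1$. Therefore
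\[\P(|\cT|=n,\ \vphi(\cT)\geq tn)\leq Z(x,y)\,x^{-n}y^{-tn}\leq Z(x,y)\,e^{-rn}.\]
The part of $F$ to the left of $t_0$ is handled in the same way, with $y<1$.
\end{proof}

\subsection{When are deviations exponentially unlikely?}

\begin{proof}[Proof of Corollary \ref{Sharp}]
By definition $c=m-1+p(1)$. For $y<1$, the ratio $(G(s,y)-sy)/(1-y)$ equals $p(1)$ at $s=Z(1,y)$. For $x<1$ and $y=Y(x)\leq x$, it is at least $p(x)$ for all $s$, because $\Psi_x(\cdot,Y)\geq0$. Letting $x\to1$ gives the formula for $c$. Moreover $G(s,y)\geq s-m(1-y)$ on $[0,1]\times[0,1)$, so $p(1)\geq Z(1,y)-m$. Letting $y\to1$ gives $c\geq0$.

(i) We argue by conservation of cars, as in \cite{C20}. The quantity $\vphi(\cT_n)+n$ is the number of cars plus the number of free vertices. In depth-first order, the types of $\cT_n$ form an i.i.d.\ sequence conditioned on an event of probability $e^{-o(n)}$. Count at most a fixed number of cars per vertex, and count only the free vertices whose subtree of descendants belongs to a fixed finite family. The latter correspond to occurrences of finitely many words in the sequence. This bounds $\vphi(\cT_n)+n$ from below by a function of the sequence with bounded differences. For $t'<c$, we can make its unconditioned mean exceed $(1+t'+\delta)n$ for some $\delta>0$. By the Azuma--Hoeffding inequality, $\P(\vphi(\cT_n)<t'n)$ decays exponentially. The lower bound of Theorem \ref{LDP} then gives $I(t)>0$ for $t<t'$.

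(ii) Under the stated condition, $(L-rK)_+$ has an exponential moment for some $r\geq0$, and so $m<\infty$. Let $t>c$ and $(x,s,y)=(e^{-t\theta},e^{-r\theta},e^\theta)$. As $\theta\downarrow0$,
\[\Psi_x(s,y)=\theta(c-t)+o(\theta).\]
Hence, for some $\theta>0$, we have $I(t')\geq\theta(t'-t)$ for all $t'$. So $I$ is positive on $(c,\infty)$ and tends to infinity. It is also lower semicontinuous, and infinite on $(-\infty,0)$. Its infimum $0$ is therefore attained, necessarily at $c$. If the condition fails, then by \eqref{eqZ} the set $\cD$ has no point with $y>1$. In that case $I$ is nonincreasing with infimum $0$, and the lower bound of Theorem \ref{LDP} concludes.

(iii) The operation $\oplus$ shows that $j\mapsto\kappa\P(\vphi(\cT)\geq j+1)$ is supermultiplicative. So the limit exists, and Proposition \ref{domain} at $x=1$ identifies it. If $Z(1,y)<\infty$ for some $y>1$, then $Z(1,y)>1$ and $G(Z(1,y),y)<\infty$, so $K+L$ has an exponential moment. Conversely, with such a moment and in the subcritical regime, we have $c=0$, that is, $p(1)=1-m$. Then $\Psi_1(1+\beta v,1+v)=-\Theta v^2/(2\Sigma^2)+o(v^2)$, which is negative for small $v>0$.
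\end{proof}

\section{Application to the critical window}\label{SecW}

We now work under the assumptions of Theorem \ref{Window}. Trees and generating functions refer to the law of $(K,L_n)$, while $m$ and $\beta$ refer to the limiting law. Moments of order two converge under both $(H_3)$ and $(H_\alpha)$. We write
\[b=b_n,\qquad \eps=b/n,\qquad \gamma=\beta+m,\qquad\text{so that}\quad n^{-1}\ll\eps\ll n^{-1/2}\ll b^{-1}.\]
Criticality and \eqref{H0} give $\beta>0$. They also give $m<1$. Indeed, let $s=1-\beta\eta$ and $y=1-\eta$ with $\eta=\min(1,1/\beta)$, so that $sy=0$. Since $\P(K+L\geq3)>0$, the nonnegative number $\E[s^Ky^L]$ is strictly less than its second order Taylor polynomial in $\eta$, which equals $sy+(1-m)\eta$.

We first expand the generating functions at real arguments. This yields the theorem for a tree of random size of order $n$. We then fix the size by a spinal decomposition.

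\subsection{Expansion near the critical point}

For $s=1-\sigma/b$ and $y=1-\eta/b$ in $[0,1]$, put $\Delta=(\sigma-\beta_n\eta)/b$ and define $V=V^{(n)}$ by
\begin{equation}\label{defV}
G(s,y)=sy+(1-m_n)(1-y)+\frac{\Sigma^2}2\Delta^2-\frac1nV(\sigma,\eta).
\end{equation}

\begin{lemma}\label{LemV}
On compact subsets of $\R_+^2$, the functions $V^{(n)}$ and their derivatives up to order two are bounded and equicontinuous for large $n$. Moreover, locally uniformly together with two derivatives,
\[V(\beta_n\eta,\eta)\longrightarrow\psi(\eta):=\frac{\eta^\alpha}{\alpha(\alpha-1)}-\frac\lambda2\eta^2.\]
\end{lemma}

\begin{proof}
The function $V$ and its gradient vanish at the origin, and
\[\operatorname{Hess}V(\sigma,\eta)=\frac n{b^2}\Big(\operatorname{Hess}G(1,1)-\operatorname{Hess}G(s,y)+\operatorname{diag}(0,\Theta_n/\Sigma^2)\Big).\]
Under $(H_3)$, the third derivatives of $V$ are those of $G$ divided by $\tau$. By uniform integrability they converge locally uniformly to constants, and the third derivative in the direction $(\beta_n,1)$ tends to $1$.

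Under $(H_\alpha)$, let $D=\beta K+L_n$. The Hessians at two points at distance $r$ differ by at most a constant times $nb^{-2}\E[D^2\min(1,rD/b)]=O(r^{\alpha-2})$. In the expectation giving the second derivative of $V(\beta_n\eta,\eta)$, the event $\{D\leq\delta b\}$ contributes $O(\delta^{3-\alpha})$. On its complement the integrand is $D^2(1-e^{-\eta D/b}+o(1))$, uniformly. So this derivative tends to
\[-\lambda+\frac{A\alpha}\tau\int_0^\infty t^{1-\alpha}(1-e^{-\eta t})\,dt=-\lambda+\eta^{\alpha-2}.\qedhere\]
\end{proof}

Define $B$ and $\Omega$ by
\[B(\eta,z)=\psi(\eta)-\psi(z)-\psi'(z)(\eta-z),\qquad
\Omega(\eta,z)^{-2}=\frac{B(\eta,z)}{(\eta-z)^2}=\int_0^1(1-t)\,\psi''\big(z+t(\eta-z)\big)\,dt.\]
For $\xi>0$, let $z_\xi$ be the unique positive solution of
\[z\psi'(z)-\psi(z)=\frac{z^\alpha}\alpha-\frac\lambda2z^2=\xi.\]
It satisfies $\psi''(z_\xi)>0$. The function $\Omega(\cdot,z_\xi)^{-2}$ increases on $\R_+$ from the value $\xi/z_\xi^2$. Thus $\Omega(\cdot,z_\xi)$ is positive and continuous on $\R_+$, and analytic on $(0,\infty)$. For $\lambda=0$, the scaling function $\sqrt B$ below was found by Chen \cite{Ch} in the case of geometric offspring weights, under analyticity assumptions.

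\begin{prop}[Scaling form of the generating functions]\label{expand}
Let $x=1-(u+o(1))\eps\leq1$ and $a=1-m_n-(v+o(1))\eps$. Suppose that $\gamma u+v=\psi'(z)$ for some $z>0$ with $\psi''(z)>0$. Then:
\begin{enumerate}
\item[(a)] $b(1-\hat Y(x,a))\to z$ and $b(1-\hat S(x,a))\to\beta z$;
\item[(b)] $n\big(q(x,a)-a+1-x\big)\to z\psi'(z)-\psi(z)$;
\item[(c)] if $b(1-y)\to\eta>z$, then $\sqrt n\,\big(f(x,a,y)-1+\beta_n(1-y)\big)\to\sqrt{2B(\eta,z)}/\Sigma$;
\item[(d)] if $f(x,a,1)\leq1$, then $1-f(x,a,1)=O(n^{-1/2})$.
\end{enumerate}
Moreover, for $\xi>0$, the pair $x=e^{-\xi/n}$, $a=p(x)$ satisfies these assumptions with $u=0$ and $z=z_\xi$.
\end{prop}

\begin{proof}
From \eqref{defV},
\begin{equation}\label{gradG}
G_s=y-\Sigma^2\Delta+\eps V_\sigma,\qquad G_y=s-1+m_n+\Sigma^2\beta_n\Delta+\eps V_\eta.
\end{equation}
Let $\eta$ range over a compact subset of $(0,\infty)$. Since $G_s$ is strictly increasing in $s$, the equation $xG_s(s,y)=y$ has a unique solution $s(\eta)\in(0,1)$ for large $n$. It is continuous in $\eta$ and satisfies $\Sigma^2\Delta=\eps(V_\sigma-u+o(1))$. In particular $\sigma-\beta_n\eta\to0$, and Lemma \ref{LemV} gives, uniformly,
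\[s(\eta)-xG_y(s(\eta),y)=1-m_n-\eps\big(\psi'(\eta)-\gamma u+o(1)\big).\]
By the intermediate value theorem, this equals $a$ for some $\eta=z+o(1)$. We have thus found a solution of \eqref{sys2}. At this point,
\[(1-G_{sy})^2-G_{ss}G_{yy}=\frac{b^2}n\big(\Sigma^2\psi''(z)+o(1)\big)>0\qquad\text{and}\qquad G_{sy}<1.\]
So the Jacobian matrix $\mathsf J$ of the right-hand side of \eqref{sys2} has spectral radius $x(G_{sy}+\sqrt{G_{ss}G_{yy}})<1$. The difference $\mathsf d$ between our solution and $(\hat S,\hat Y)$ is nonnegative by minimality. It satisfies $\mathsf d\leq\mathsf J\mathsf d$, because the derivatives of $G$ are nondecreasing. Hence $\mathsf d=0$, which proves (a).

Next, uniformly for bounded $\sigma,\eta\geq0$, equation \eqref{defV} gives
\begin{equation}\label{level}
n\big(xG(s,y)-y(s-a)-a+1-x\big)=v\eta+u(\sigma+m\eta)+\frac{\Sigma^2}2n\Delta^2-V(\sigma,\eta)+o(1).
\end{equation}
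By \eqref{tutte}, the left-hand side equals $n(q-a+1-x)$ whenever $s=f(x,a,y)$. At $(\hat S,\hat Y)$ we have $n\Delta^2=O(n\eps^2)\to0$, and (b) follows.

In case (c) we have $y<\hat Y$. Minimality in the definition of $\hat Y$ gives $xG_s(f,y)>y$. Thus $s(b(1-y))<f\leq\hat S$, so at $s=f$ the variable $\sigma$ is bounded and $\Delta\leq O(\eps)$. By \eqref{level} and (b), $n\Delta^2$ is bounded, whence $\sigma\to\beta\eta$. Using \eqref{level} again, $\Sigma^2n\Delta^2/2\to B(\eta,z)$. The bound $\Delta\leq O(\eps)$ fixes the sign and proves (c). In case (d), $\sigma$ is bounded since $\hat S\leq f\leq1$, and \eqref{level} again bounds $n\Delta^2$.

Finally, let $x=e^{-\xi/n}$. By (b), the limit of $n(q-a)$ changes sign as $v$ crosses $\psi'(z_\xi)$. So $q(x,\cdot)$ has a fixed point with $v=\psi'(z_\xi)$. There $q_a=\hat Y<1$, so by convexity it is the least fixed point, which is $p(x)$.
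\end{proof}

From now on $x=e^{-1/n}$ and $p=p(x)$. For $r$ in a neighborhood of $\R_+$, let $z[r]$ be the solution of $\psi'(z)=\psi'(z_1)+r$ with $\psi''(z)>0$. We rescale the parameters of a template as
\[\bar N=\eps N/\gamma=N/a_n,\qquad \bar J=\eps J/(1-m),\qquad \bar\vphi=\vphi/b.\]
For $u\geq0$, Proposition \ref{expand} applies with $z=z[u+v]$ to the pair
\[x_u=xe^{-u\eps/\gamma},\qquad p_v=pe^{-v\eps/(1-m)}.\]

\subsection{Trees with a free root}

Let $\P^\circ$ be the law of $\cT$ biased by $x^{|\cT|}$ and conditioned to have a free root.

\begin{prop}[Forests with free roots]\label{forest}
There is a L\'evy process $\mathcal X$ without negative jumps such that
\[\ln\E[e^{-v\mathcal X_1}]=\Lambda(v):=z\psi'(z)-\psi(z)-1,\qquad\text{where } z=z[v].\]
Let $H_r$ be its hitting time of $-r$. Then $\E[H_r]=r/z_1$.

Consider $J_0$ independent trees with law $\P^\circ$, where $\bar J_0\to r>0$. Their total size divided by $n$ and their ranked cluster sizes divided by $a_n$ converge jointly in law, for the supremum norm, to $H_r$ and the ranked jumps of $\mathcal X$ on $[0,H_r]$. There are infinitely many such jumps.
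\end{prop}

\begin{proof}
Under $\P^\circ$ the blocks form a Galton--Watson tree, in which the children of a block are its slots. In depth-first order, the blocks of the forest are thus an i.i.d.\ sequence with parameters $(N_i,J_i)_{i\geq1}$, stopped when $\sum(J_i-1)$ hits $-J_0$. For one block, write $E=e^{-u\bar N-v\bar J}$. By \eqref{dq}, with all series evaluated at $(x_u,p_v)$,
\begin{equation}\label{blocks}
\E^\circ[E]=q/p,\qquad \E^\circ[JE]=p_v\hat Y/p,\qquad \E^\circ[NE]=x_uG(\hat S,\hat Y)/p.
\end{equation}

\emph{The walk.} By Proposition \ref{expand}(b), for $v$ in a neighborhood of $\R_+$,
\[\E^\circ\big[e^{-v\eps(J-1)/(1-m)}\big]=\frac{q(x,p_v)}{p_v}=1+\frac{\Lambda(v)+o(1)}{(1-m)n}.\]
Hence the walk $t\mapsto\frac\eps{1-m}\sum_{i\leq(1-m)nt}(J_i-1)$ converges in law at time $1$. A rescaled random walk that converges at time $1$ converges in the Skorokhod topology to the corresponding L\'evy process \cite[Theorem 16.14]{Ka}. This defines $\mathcal X$. Since $\Lambda'(0)=z_1$, we have $\E[H_r]=r/z_1$. Since $\Lambda(v)$ grows like $v^{\alpha/(\alpha-1)}$, with an exponent in $(1,2)$, the L\'evy measure is infinite. Almost surely $\mathcal X$ is continuous at $H_r$ and goes below $-r$ immediately afterwards. So the hitting time of the walk and its ranked jumps before that time converge jointly.

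\emph{From slots to vertices.} By \eqref{blocks} and Proposition \ref{expand}(a), $\E^\circ[N]\to1/(1-m)$, and
\begin{equation}\label{both}
\lim(1-m)n\,\E^\circ[\bar J(1-E)]=\lim(1-m)n\,\E^\circ[\bar N(1-E)]=z[u+v]-z_1.
\end{equation}
Combining the cases $(u,v)=(1,0)$ and $(0,1)$, we obtain
\[n\,\E^\circ\big[(\bar N-\bar J)(e^{-\bar J}-e^{-\bar N})\big]\to0.\]
The integrand is nonnegative, and the maximum of $\bar J_i$ over $O(n)$ blocks is tight. Therefore the maximum of $|\bar N_i-\bar J_i|$ over these blocks tends to $0$ in probability. Equation \eqref{both} also gives $\E^\circ[N;\bar N>1]\to0$ and
\begin{equation}\label{tailN}
\P^\circ(\bar N>t)=O\big(1/(nt^2)\big)\quad\text{uniformly for }0<t\leq1.
\end{equation}
As $\E^\circ[N^2;\bar N\leq1]=O(1/\eps)=o(n)$, Chebyshev's inequality shows that $n^{-1}\sum_{i\leq(1-m)nt}N_i\to t$ in probability. This proves the proposition with blocks in place of clusters.

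\emph{From blocks to clusters.} The root of a block has $k$ children with probability $x\,\P(K=k,L_n=0)\,Z(x,0)^k/p$, and $p\leq Z(x,0)\leq\P(L_n\leq1)$. So $k$ has exponential tails, uniformly in $n$. Also $\P^\circ(k\geq1)$ is bounded away from $0$, since $\E[KL]<\E[K]$ forces $\P(K\geq1,L=0)>0$. Given $k$, the children carry i.i.d.\ pieces, each a slot or a cluster, whose law does not depend on $k$. The size of a piece therefore satisfies \eqref{tailN} too.

If the pieces other than the largest have total size above $\delta a_n$, then two pieces exceed $\delta a_n/k$. This has probability $O(\E^\circ[k^6]\delta^{-4}n^{-2})$. So with high probability each of the $O(n)$ blocks consists of one cluster and at most $1+\delta a_n$ other vertices. The result follows.
\end{proof}

\subsection{Trees of random size}

Let $\bX(\bt)=\big(\vphi(\bt)/b,\ C_*(\bt)/a_n,\ (C_i(\bt)/a_n)_{i\geq1}\big)$. It belongs to the Polish space of sequences tending to $0$, with the supremum norm. We denote a generic point by $\mathbf x$ and its first coordinate by $\phi$. Define a measure on pairs $(t,\mathbf x)$ by
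\[\int g\,d\bM_n=\Sigma\sqrt{2\pi n}\ \E\Big[\frac{|\cT|}n\,g\Big(\frac{|\cT|}n,\bX(\cT)\Big)\Big].\]
We use the classical estimate (see \cite{J})
\begin{equation}\label{size}
\P(|\cT|=n)\sim\frac d{\Sigma\sqrt{2\pi}}\,n^{-3/2}.
\end{equation}
It shows that the first marginal of $e^{-t}\bM_n$ converges weakly to $e^{-t}t^{-1/2}dt$, whose mass is $\sqrt\pi$.

\begin{prop}[Scaling limit with random size]\label{random}
The measures $e^{-t}\bM_n$ converge weakly to $e^{-t}\bM$, where $\bM$ depends only on $(\alpha,\lambda)$. All coordinates are positive $\bM$-almost everywhere, and
\begin{equation}\label{lapM}
\int e^{-\xi t-\eta\phi}\,d\bM=\sqrt\pi\,\frac{\Omega(\eta,z_\xi)}{z_\xi}\qquad(\xi\geq1,\ \eta\geq0).
\end{equation}
\end{prop}

\begin{proof}
Let $(N,J,\vphi)$ be the parameters of the full template formed by the root cluster of $\cT$. If the root is free, set them equal to $(0,1,0)$. Then
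\begin{equation}\label{rootLT}
\E\big[x^{|\cT|}e^{-u\bar N-v\bar J-\eta\bar\vphi}\big]=f(x_u,p_v,e^{-\eta/b}).
\end{equation}
Under the bias $x^{|\cT|}$ and given this template, the rest of $\cT$ consists of $J$ independent trees with law $\P^\circ$. By \eqref{dp} and Proposition \ref{expand}(a), their mean total size is $Jxp'(x)/p\sim n\bar J/z_1$.

Let $\mathbf R_n$ be the image of the measure $\Sigma\sqrt{2\pi n}\,x^{|\cT|}\bar J\cdot\P$ under $(\bar N,\bar J,\bar\vphi)$. Comparing with the mass of $e^{-t}\bM_n$, we see that its mass is at most $z_1\sqrt\pi+o(1)$. Since \eqref{rootLT} is convex in $v$, we may differentiate the limit in Proposition \ref{expand}(c) with respect to $v$. Using $\partial_zB=-\psi''(z)(\eta-z)$, we get
\[\int e^{-u\bar N-v\bar J-\eta\bar\vphi}\,d\mathbf R_n\longrightarrow\sqrt\pi\,\Omega(\eta,z[u+v])\qquad(u,v>0,\ \eta>z[u+v]).\]
By analyticity, any vague limit point $\mathbf R$ has this Laplace transform for all $u,v,\eta>0$. Its mass is then $\sqrt\pi\,\Omega(0,z_1)=z_1\sqrt\pi$. No mass is lost, so $\mathbf R_n\to\mathbf R$ weakly. As $\Omega$ tends to $0$ when either argument tends to infinity, the three coordinates are positive $\mathbf R$-almost everywhere.

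Let $g\geq0$ be bounded and continuous. Proposition \ref{forest}, Skorokhod's representation and Fatou's lemma give
\[\liminf\int e^{-t}g\,d\bM_n\geq\int\mathbf R(d\bar N,dr,d\phi)\ \E\Big[\frac{H_r}r\,g\big(H_r,\phi,\bar N,\text{ranked jumps of $\mathcal X$ on }[0,H_r]\big)\Big].\]
We define $\bM$ by letting $\int e^{-t}g\,d\bM$ be the right-hand side. For $g=1$ it equals $\sqrt\pi$, which is the limit of the total masses. Weak convergence follows.

For $\eta>z_\xi$, we get \eqref{lapM} by applying Proposition \ref{expand}(c) to $Z(e^{-\xi/n},e^{-\eta/b})$ and differentiating in $\xi$, again by convexity. Here $dz_\xi/d\xi=1/(z_\xi\psi''(z_\xi))$. The formula extends to $\eta\geq0$ by analyticity and continuity.
\end{proof}

\subsection{Trees of fixed size}

Fix $\delta\in(0,1)$ and let $h=\lfloor\delta\sqrt n\rfloor$. We will cut $\cT_n$ at height $h$. This randomizes its size and hardly changes $\bX$. A quantity is called \emph{negligible} if it tends to $0$ in probability when $n\to\infty$ and then $\delta\to0$.

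Take a spine $w_0,\dots,w_h$ rooted at $w_0$. Give $w_0,\dots,w_{h-1}$ independent types with law $k\,\P(K=k,L_n=l)$, continue the spine through a uniform child, and graft independent copies of $\cT$ at the other children. These $h$ vertices and the grafted trees form the \emph{trunk}. Let $M_j$ be the number of vertices among $w_0,\dots,w_{j-1}$ and the trees grafted on them. Let $\Xi_j$ be the number of cars that arrive on $w_0,\dots,w_{j-1}$ or exit these trees, minus $j$. Then $(M_j,\Xi_j)_{0\leq j\leq h}$ is a random walk.

The number $F$ of grafted trees has mean $\Sigma^2h$, and $F/\sqrt n\to\Sigma^2\delta$ in probability. By Kemperman's formula, $F$ trees have total size $j$ with probability $\frac Fj\P(K_1+\dots+K_j=j-F)$, where the $K_i$ are i.i.d.\ with law $\nu$. The local limit theorem and Scheff\'e's lemma give
\begin{equation}\label{llt}
\sum_{j\in d\mathbb N}\Big|\P(M_h=j)-\frac dn\,\ell_\delta\Big(\frac jn\Big)\Big|\to0,\qquad\text{where}\quad\ell_\delta(t)=\frac{\Sigma\delta}{\sqrt{2\pi t^3}}\,e^{-\Sigma^2\delta^2/(2t)}.
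\end{equation}
In particular $M_h/n$ is negligible.

\begin{lemma}\label{trunk}
Let $\Xi^*=\max_{j\leq h}|\Xi_j|$. Then $\Xi^*/b$ is negligible. So are the sum of $C_*/a_n$ and the maximum of $C_1/a_n$ over the grafted trees.
\end{lemma}

\begin{proof}
For $\eta>z_\xi$ and $y=e^{-\eta/b}$, equation \eqref{gradG} and Proposition \ref{expand}(c) give
\[\theta(\xi,\eta):=\E\big[e^{-\xi M_1/n-\eta\Xi_1/b}\big]=e^{-\xi/n}\,y^{-1}G_s\big(Z(e^{-\xi/n},y),y\big)=1+O(n^{-1/2}).\]
Fix $\eta>z_2$. The martingale $e^{-M_j/n-\eta\Xi_j/b}\,\theta(1,\eta)^{-j}$ has mean $1$, and its second moment at time $h$ is $\theta(2,2\eta)^h\theta(1,\eta)^{-2h}=1+O(\delta)$. By Doob's inequality its maximal distance to $1$ is negligible. The first claim follows.

By \eqref{rootLT} with $u=v=1$, $\eta=0$, and by Proposition \ref{expand}(d),
\[\E\big[\min(1,\ |\cT|/n+\bar N+\bar J)\big]=O(n^{-1/2}).\]
Since $\E[F]=O(\delta\sqrt n)$, this proves the second claim. A tree with law $\P^\circ$ has on average $1/(1-Y(x))=O(b)$ blocks. By \eqref{tailN}, for fixed $r>0$, it contains a block larger than $ra_n$ with probability $O(\eps)$. Conditioning on the root cluster, we obtain
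\[\P(C_1(\cT)>ra_n)\leq\E[1-x^{|\cT|}]+O\big(\E[\min(1,\bar J)]\big)=O(n^{-1/2}).\]
A union bound over the grafted trees proves the third claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Window}]
Let $\mathcal E$ be the event that some vertex of $\cT_n$ at height $h$ carries a subtree with more than $n/2$ vertices. This vertex is then unique, and we call its subtree $\cT_n'$. By the many-to-one formula (see \cite[Section 2.2]{CH}), summing over the vertices of $\cT$ at height $h$ amounts to placing an independent copy of $\cT$ at the vertex $w_h$ of the trunk. Hence, on $\mathcal E$, the law of the complement of $\cT'_n$ has density
\[\mathbf 1_{M_h<n/2}\ \frac{\P(|\cT|=n-j)}{\P(|\cT|=n)}\bigg|_{j=M_h}\]
with respect to the law of the trunk. Given this complement, $\cT_n'$ is a copy of $\cT$ conditioned to have $n-M_h$ vertices.

By \eqref{size}, the density is bounded and differs from $1$ by a negligible quantity. So $\P(\mathcal E^c)$ is negligible, and Lemma \ref{trunk} remains true inside $\cT_n$. By \eqref{size}, \eqref{llt} and Proposition \ref{random}, for bounded continuous $g$,
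\begin{equation}\label{smooth}
\E\big[g(\bX(\cT_n'));\mathcal E\big]\xrightarrow[n\to\infty]{}\mathbf L_\delta(g):=\int\mathbf 1_{1/2<t<1}\,\frac{\ell_\delta(1-t)}t\,g(\mathbf x)\,d\bM.
\end{equation}

\emph{Convergence of the flux.} Following the cars down the spine gives
\[\vphi(\cT_n)=\max\big(\Xi_0,\dots,\Xi_{h-1},\ \Xi_h+\vphi(\cT_n')\big).\]
Thus $|\vphi(\cT_n)-\vphi(\cT_n')|\leq\Xi^*$. By \eqref{smooth} and Lemma \ref{trunk}, the laws of $\vphi(\cT_n)/b$ form a Cauchy sequence for the Prokhorov distance. Their limit, the law of $\mathscr F$, is the limit of the first marginal of $\mathbf L_\delta$ as $\delta\to0$.

\emph{Law of the limit.} By the implicit function theorem, $z_\xi$ extends analytically to the region where $|\arg\xi|<3\pi/4$ and $|\xi|$ is large, with $z_\xi\sim(\alpha\xi)^{1/\alpha}$. There $|\arg z_\xi|\leq2\pi/5$. The integral formula for $\Omega^{-2}$ then shows that its real part is at least a constant times $(|z_\xi|+\eta)^{\alpha-2}$, uniformly in $\eta>0$. By Cauchy's estimate, in a half-plane $\operatorname{Re}\xi\geq\xi_0$ with $\xi_0$ large,
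\[\partial_\xi\big(\Omega(\eta,z_\xi)/z_\xi\big)=O\big(\eta^{1-\alpha/2}\,|\xi|^{-1-1/\alpha}\big).\]
This is integrable on vertical lines. By \eqref{lapM} and Fourier inversion, the first marginal of $te^{-\eta\phi}\bM$ has a continuous density. As $\delta\to0$, $\mathbf L_\delta(e^{-\eta\phi})$ tends to the value of this density at $t=1$. That is,
\begin{equation}\label{lapF}
\E[e^{-\eta\mathscr F}]=-\frac{\sqrt\pi}{2\pi i}\int_{\xi_0-i\infty}^{\xi_0+i\infty}e^\xi\,\partial_\xi\Big(\frac{\Omega(\eta,z_\xi)}{z_\xi}\Big)\,d\xi.
\end{equation}
This tends to $0$ as $\eta\to\infty$, so $\mathscr F>0$ almost surely.

When $\alpha=3$ we have $\Omega^{-2}=(\eta+2z-3\lambda)/6$, so
\[\sqrt\pi\,\Omega(\eta,z)=\int_0^\infty e^{-\eta u}\sqrt{6/u}\ e^{-(2z-3\lambda)u}\,du.\]
By uniqueness of Laplace transforms, \eqref{lapM} gives, for continuous $g$ with compact support in $(0,\infty)$,
\[\int e^{-\xi t}g(\phi)\,d\bM=\int_0^\infty g(u)\sqrt{6/u}\ \frac{e^{-(2z_\xi-3\lambda)u}}{z_\xi}\,du.\]
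This too is integrable on vertical lines. We invert at $t=1$ as before, and change variables using $d\xi=z(z-\lambda)\,dz$. It follows that $\mathscr F$ has density
\[\sqrt{\frac6u}\ \frac1{2\pi i}\int(z-\lambda)\exp\Big(\frac{z^3}3-\frac{\lambda z^2}2-(2z-3\lambda)u\Big)\,dz.\]
Here we may bend the $\xi$-contour to the directions $\pm2\pi/3$, so that the $z$-contour has directions $\pm2\pi/9$. On such a contour $\Ai(X)=\frac1{2\pi i}\int e^{w^3/3-Xw}dw$. The substitution $z=w+\lambda/2$ now yields \eqref{airy}.

\emph{The clusters.} For $0\leq j\leq h$, the flux out of $w_j$ is at least $\vphi(\cT_n')+\Xi_h-\Xi_j\geq\vphi(\cT_n)-3\Xi^*$. Since $\mathscr F>0$, the whole spine is parked outside an event of negligible probability. In that case the root cluster of $\cT_n$ is the union of the spine and of the root clusters of $\cT_n'$ and of the grafted trees. The other clusters of $\cT_n$ are the other clusters of these trees. By Lemma \ref{trunk}, and since $h=o(a_n)$, the distance $\|\bX(\cT_n)-\bX(\cT_n')\|_\infty$ is negligible. The Cauchy argument now applies to the whole vector. The law of $\bX(\cT_n)$ converges to $\lim_{\delta\to0}\mathbf L_\delta$, which depends only on $(\alpha,\lambda)$.

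On the same event, $C_i(\cT_n)\geq C_i(\cT_n')$ for $i\in\{*,1,2,\dots\}$. For each fixed $\delta$, these coordinates are positive $\mathbf L_\delta$-almost everywhere. So $\P(\mathscr C_i=0)$ is at most the upper limit in $n$ of the probability of the exceptional event. Letting $\delta\to0$ gives $\mathscr C_i>0$ almost surely.
\end{proof}

\end{document}
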